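\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Search}{\textsf{Search}}
\newenvironment{algo}
  {\begin{center}\begin{tabular}{|p{0.9\linewidth}|}\hline}
  {\\\hline\end{tabular}\end{center}}

\title{\textbf{A short proof of the characterization of one-sided\\
testable properties of planar and minor-free graphs\\
(It is enough to find a spanning tree)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czumaj and Sohler (FOCS 2019) determined which properties of planar graphs, and
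more generally of minor-free graphs, can be tested with one-sided error by a
constant number of random neighbor queries. They are the properties whose
testing reduces to finitely many forbidden subgraphs. The difficult part of the
theorem is that $H$-freeness is testable for every graph $H$.

We give a short, self-contained proof of the whole characterization. For
connected $H$, we show that every packing of colored copies of $H$ has a
constant fraction in whose union \emph{every colored copy of a certain spanning
tree of $H$ is already a copy of $H$}. A random search finds such a tree one edge
at a time. The only outside result we use is that minor-free graphs have a
vertex of bounded degree. The proof gives a tester for $H$-freeness with
$O(\eps^{-|E(H)|-1})$ queries, and it also covers classes of bounded expansion.
\end{abstract}

%=====================================================================
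\section{Introduction}

A property tester inspects a small part of a graph and must tell graphs that
have a property $\PP$ from graphs that are far from having it. In every model of
access, a basic question is for which $\PP$ the number of queries can be
independent of the size of the graph. For dense graphs, whose study began with
Goldreich, Goldwasser and Ron \cite{GGR98}, Alon and Shapira \cite{AS08} answered
it for oblivious testers with one-sided error. In the bounded degree model of
Goldreich and Ron \cite{GR02}, subgraph-freeness is easy to test, because the
whole neighborhood of a vertex can be read.

Without a degree bound this is no longer possible, and a search that enters a
vertex of high degree is unlikely to leave it along a prescribed edge. Czumaj,
Monemizadeh, Onak and Sohler \cite{CMOS11} showed that bipartiteness of planar
graphs is nevertheless testable. Czumaj and Sohler \cite{CS19} proved the same
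for $H$-freeness in every minor-free class, and deduced a characterization of the
properties testable with one-sided error. Esperet and Norin \cite{EN22} later
used their tester to test all monotone properties in such classes. This paper
gives a new proof of the theorem of Czumaj and Sohler.

\paragraph{Earlier proofs for subgraph-freeness.}
The proof in \cite{CS19} eliminates the vertices of $H$ one at a time. It records
the result in a sequence of labeled hypergraphs, controls their sparsity through
auxiliary shadow graphs, and simulates the search in each hypergraph by a search
in the previous one. Two further proofs are known, both valid for classes of
bounded expansion. Awofeso, Greaves, Lachish, Levi and Reidl \cite{AGLLR25} use
admissibility orders and a trimming procedure, and follow a growing ``stable''
set of discovered vertices. The work closest to ours is the simplified proof of
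Humeau, Kant\'e, Mock, Picavet and Vigny \cite{HKMPV26}. They invoke the low
treedepth coloring theorem of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO08}
to pass to a subgraph of bounded treedepth. There they arrange the copies of $H$
in uniform layers and reassemble a copy from compatible parts attached to common
source vertices.

Our proof needs no structure theorem, no hypergraphs and no comparison of
searches in different graphs. It consists of two short inductions (Lemmas
\ref{lem:center} and \ref{lem:rigid}) and a probability estimate with one factor
for each edge of $H$.

\subsection{Basic notation}

Graphs are finite and simple, and subgraphs need not be induced. The input is a
graph $G=(V,E)$ with $V=\{1,\dots,n\}$. It is promised to lie in a fixed class
$\CC$, which is the class of planar graphs or the class of $L$-minor-free graphs
for some graph $L$. Such a class is closed under taking minors.

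\begin{fact}[Mader \cite{Mad67}]\label{fact:sparse}
There is an integer $d=d(\CC)\ge1$ such that every nonempty graph in $\CC$ has a
vertex of degree at most $d$. For planar graphs, Euler's formula gives $d=5$.
\end{fact}

Removing such vertices one after another shows that every graph in $\CC$ has an
orientation with all out-degrees at most $d$. In particular, it has at most $d$
times as many edges as vertices.

\subsubsection{Properties and forbidden subgraphs}

A \emph{property} is a set of graphs closed under isomorphism. For $0<\eps<1$,
the graph $G$ is \emph{$\eps$-far} from $\PP$ if no graph in $\PP$ can be
obtained from it by at most $\eps n$ edge insertions and deletions. For a family
$\HH$ of graphs, $G$ is \emph{$\HH$-free} if it has no subgraph isomorphic to a
member of $\HH$. The next definition is that of \cite{CS19}, with the input
class made explicit.

\begin{definition}\label{def:semi}
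A property $\PP$ is \emph{semi-subgraph-free} on $\CC$ if for every $\eps$ there
is an $s$ with the following property. For every $n$ there is a family $\HH$ of
graphs, each with at most $s$ vertices, such that for all $n$-vertex $G\in\CC$:
\begin{enumerate}
\item[(i)] if $G\in\PP$, then $G$ is $\HH$-free;
\item[(ii)] if $G$ is $\eps$-far from $\PP$, then $G$ is not $\HH$-free.
\end{enumerate}
\end{definition}

\subsubsection{The random neighbor oracle}

A \emph{tester} is given $n$ and $\eps$ and, as in \cite{CS19}, may be
non-uniform in them. A \emph{query} names a vertex, and the oracle answers with
a uniformly random neighbor of it, independently of all other answers. We call
$\PP$ \emph{testable with one-sided error} on $\CC$ if some tester makes at most
$q(\eps)$ queries, accepts every $G\in\CC\cap\PP$ with probability $1$, and
rejects every $G\in\CC$ that is $\eps$-far from $\PP$ with probability at
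least~$\frac23$.

The answer at an isolated vertex is left unspecified in \cite{CS19}. We let it
be a blank, $\bot$, and we do not count a blank as evidence: a one-sided tester
must accept the graphs in $\CC\cap\PP$ even if the oracle replaces some of its
answers by blanks. Section~\ref{sec:blank} explains why the characterization
requires such a convention.

\subsection{Our results}

We reprove the following theorem.

\begin{theorem}[Czumaj and Sohler \cite{CS19}]\label{thm:main}
Let $\CC$ be the class of planar graphs, or of $L$-minor-free graphs for a fixed
graph $L$. In the random neighbor model, a property is testable with one-sided
error on $\CC$ if and only if it is semi-subgraph-free on $\CC$.
\end{theorem}

Necessity follows directly from the definitions. In particular, we do not need
the canonical testers of \cite{CFPS20}, on which \cite{CS19} relies. Sufficiency
comes from the next theorem.

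\begin{theorem}\label{thm:family}
Let $\HH$ be a family of graphs, each with at most $s$ vertices and at most $m$
edges. Then $\HH$-freeness is testable with one-sided error on $\CC$ with
$O(\eps^{-m-1})$ queries, where the implied constant depends only on $d$ and $s$.
\end{theorem}

For comparison, the bound reported in \cite{CS19} for a single graph $H$ is
doubly exponential in $|V(H)|/\eps$.

\subsubsection{Overview: from subgraphs to spanning trees}

Let $H$ be connected. A graph far from $H$-free contains linearly many
edge-disjoint copies of $H$. We may assume that the vertices of $G$ are colored
by the vertices of $H$ and that all these copies respect the colors. A random
search easily finds a colored \emph{tree} in their union, since at each step any
neighbor of the right color will do. The difficulty is to close cycles.

We show that, after keeping a suitable constant fraction of the copies, the
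cycles close by themselves along some spanning tree $T$ of $H$. The tree depends
on $G$. For example, let $H$ be a triangle $xyz$, and let $G$ consist of many
triangles that share only their vertex of color $z$. A path colored $x,z,y$
rarely closes to a triangle, but a path colored $x,y,z$ always does. Moreover,
the closing edge is easy to find from its end of color $x$, which has just one
neighbor of color $z$.

To construct $T$, we thin out the copies until, for some color $r$, each
component of their union has a single vertex of color $r$. Then all edges of $H$
at $r$ close automatically, and we recurse on the components of $H-r$.

\paragraph{Sources of the ideas.}
The search algorithm, the colored packing and the pruning in
Section~\ref{sec:complete} come from \cite{CS19,CMOS11}; the random coloring is
the color-coding of \cite{AYZ95}. Repeatedly removing a uniquely colored vertex
from a component is the idea behind centered colorings and treedepth
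\cite{NO06}, and treedepth was brought to this problem in \cite{HKMPV26}. Up to
its constant, Lemma~\ref{lem:center} also follows from known bounds on weak
coloring numbers \cite{Zhu09}. Our direct proof of it combines orientations of
small out-degree, as in \cite{NO08}, with random contractions of the kind used in
parallel algorithms \cite{MR85}. What we contribute is the reduction to a
spanning tree and its short derivation from Fact~\ref{fact:sparse}.

\subsubsection{A remark on isolated vertices}\label{sec:blank}

Lachish, Levi, Newman and Reidl \cite{LLNR26} point out that a tester that may
trust a blank can test the property of having no isolated vertex. This property
is not semi-subgraph-free on planar graphs: the edgeless graph is far from it,
yet is a subgraph of a path, which has it. So the ``only if'' part of
Theorem~\ref{thm:main} is false if blanks are trusted. The ``if'' part and
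Theorem~\ref{thm:family} hold either way, because our tester rejects only after
seeing a forbidden subgraph. See also Remark~\ref{rem:blank}.

\subsection{Organization of the paper}

Section~\ref{sec:necessary} proves necessity. Section~\ref{sec:search} describes
the search and states its guarantee for connected $H$, which is proved in
Sections \ref{sec:rigid} and \ref{sec:complete}. Section~\ref{sec:family} deduces
Theorems \ref{thm:family} and \ref{thm:main}, and Section~\ref{sec:expansion}
treats bounded expansion.

%=====================================================================
\section{Testable properties are semi-subgraph-free}\label{sec:necessary}

\begin{theorem}\label{thm:necessary}
If $\PP$ is testable with one-sided error on $\CC$, then $\PP$ is
semi-subgraph-free on $\CC$.
\end{theorem}

\begin{proof}
Fix $\eps$ and $n$, and let the tester make at most $q=q(\eps)\ge1$ queries. Let
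$\HH$ consist of the graphs with at most $2q$ vertices that are contained in no
$n$-vertex graph of $\CC\cap\PP$. Then (i) holds.

For (ii), let $G\in\CC$ be $\eps$-far from $\PP$. There are finitely many
transcripts of queries and answers, so with positive probability the tester
produces one particular transcript on $G$ and rejects. Let $F\subseteq G$ be the
graph formed by the edges revealed in this transcript, or a single vertex if
there are none. It has at most $2q$ vertices.

Suppose that $F\notin\HH$. After renaming vertices, some $G^*\in\CC\cap\PP$ on
the vertex set $V$ contains $F$ itself. Run the tester on $G^*$, giving blanks
where the transcript has blanks. Every other answer in the transcript has
positive probability in $G^*$, and the tester's decisions depend only on its
coins and on earlier answers. Hence it rejects $G^*$ with positive probability,
a contradiction. So $F\in\HH$, and $G$ is not $\HH$-free.
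\end{proof}

\begin{remark}\label{rem:blank}
If blanks may be trusted, this proof still gives (ii) for every $G$ without
isolated vertices, since no blank occurs. It gives (ii) for all $G$ when $\PP$ is
closed under edge deletion: delete from $G^*$ all edges at the vertices that
returned a blank. None of these edges belongs to $F$.
\end{remark}

%=====================================================================
\section{Finding a connected graph $H$: the search and its guarantee}
\label{sec:search}

We use the random breadth-first search of \cite{CS19}, with breadth and depth
both equal to $s$. It makes at most $s+s^2+\dots+s^s$ queries.

\begin{algo}
$\Search(G,s)$:

Choose $v_0\in V$ uniformly at random and let $L_0=\{v_0\}$.

For $\ell=1,\dots,s$: query each vertex of $L_{\ell-1}$ exactly $s$ times, and
let $L_\ell$ be the set of returned vertices that are not in
$L_0\cup\dots\cup L_{\ell-1}$.

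Return all edges revealed by the queries.
\end{algo}

Colors appear only in the analysis. Let $\chi$ be a coloring of $V$, not
necessarily proper, and let $H$ be a graph whose vertices are some of the colors.
A \emph{colored copy} of $H$ is a map $\varphi\colon V(H)\to V$ that sends edges
to edges and satisfies $\chi(\varphi(x))=x$ for all $x$. Such a map is injective,
and we identify it with its image, which has the vertices $\varphi(x)$ and the
edges $\varphi(x)\varphi(y)$ for $xy\in E(H)$. For a list $\Q$ of colored copies,
possibly with repetitions, $G[\Q]$ denotes their union. Note that if a colored
copy $\varphi$ contains a vertex $v$ of color $x$, then $v=\varphi(x)$.

\begin{theorem}\label{thm:single}
Let $H$ be a connected graph with $k$ vertices and $m\ge1$ edges, and let
$s\ge k$. Suppose that a colored graph $G\in\CC$ has at least $\beta n$
edge-disjoint colored copies of $H$, and put
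\[
   \delta=\frac{\beta}{4d\,(d+1)^{s^3}} .
\]
Then with probability at least $\delta^{m+1}$, the edges returned by
$\Search(G,s)$ contain a colored copy of $H$.
\end{theorem}

%=====================================================================
\section{Constructing a rigid list of copies}\label{sec:rigid}

\subsection{Common centers via random contractions}

The first lemma lets the vertices of a small connected set agree on one of them,
by a rule that does not depend on the set.

\begin{lemma}\label{lem:center}
For every $G\in\CC$ and $k\ge1$ there is a random map $c\colon V\to V$ with the
following property. For every set $X$ of $k$ vertices that induces a connected
subgraph, with probability at least $(d+1)^{-k^2}$ the map $c$ sends all of $X$
to a single vertex of $X$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ take the identity. For $k\ge2$, orient $G$
with out-degrees at most $d$. Let each vertex $v$ independently choose $p(v)$
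uniformly among itself and its out-neighbors, and put
\[
 \pi(v)=\begin{cases} p(v)&\text{if } p(p(v))=p(v),\\
                      v&\text{otherwise.}\end{cases}
\]
Then $\pi(\pi(v))=\pi(v)$, and $v$ is equal or adjacent to $\pi(v)$. So the
fibers of $\pi$ span disjoint stars. Contracting each $v$ into $\pi(v)$ gives a
minor $G'\in\CC$ on the vertex set $\pi(V)$. Given $p$, draw the map $c'$ for
$G'$ and $k-1$, and let $c=c'\circ\pi$.

Fix $X$. It contains both ends of some arc $u\to w$. With probability at least
$(d+1)^{-k}$, we have $p(u)=w$ and $p(v)=v$ for all $v\in X\setminus\{u\}$. In
this case $\pi(X)=X\setminus\{u\}$. This set has $k-1$ vertices, and it is
connected in $G'$ because contraction preserves connectivity. So with
conditional probability at least $(d+1)^{-(k-1)^2}$, the map $c'$ sends it to one
of its own vertices. Finally, $k+(k-1)^2\le k^2$.
\end{proof}

\subsection{A spanning tree that forces all edges}

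\begin{definition}\label{def:rigid}
Let $T$ be a spanning tree of $H$. A list $\Q$ of colored copies of $H$ is
\emph{$T$-rigid} if, for every colored copy $\psi$ of $T$ in $G[\Q]$ and every
edge of $H$, the ends of that edge can be named $x$ and $y$ so that
\begin{equation}\label{eq:forced}
 \text{$\psi(x)$ has no neighbor of color $y$ in $G[\Q]$ other than $\psi(y)$.}
\end{equation}
\end{definition}

Every sublist of a $T$-rigid list is $T$-rigid. Note also that $\psi(x)$ lies in
a member of $\Q$, so it does have a neighbor of color $y$ in $G[\Q]$. Thus
\eqref{eq:forced} makes $\psi$ a copy of $H$, though possibly not one from the
list.

\begin{lemma}\label{lem:rigid}
Let $G\in\CC$ be colored, and let $H$ be connected with $k$ vertices. Every list
$\Q$ of colored copies of $H$ has a sublist of length at least
$(d+1)^{-k^3}|\Q|$ that is $T$-rigid for some spanning tree $T$ of $H$.
\end{lemma}

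\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. By
Lemma~\ref{lem:center} and averaging, some map $c$ sends at least
$(d+1)^{-k^2}|\Q|$ of the copies each to one of its own vertices. For at least a
$1/k$ fraction of these copies, that vertex has the same color $r$. Let $\Q_0$ be
the list of the latter. The map $c$ is constant on each member of $\Q_0$, and
hence on each component of $G[\Q_0]$. It also fixes every vertex of color $r$ in
$G[\Q_0]$. Therefore
\begin{equation}\label{eq:unique}
 \text{each component of $G[\Q_0]$ has only one vertex of color $r$.}
\end{equation}

Let $H_1,\dots,H_t$ be the components of $H-r$, and let $k_i=|V(H_i)|$. For
$i=1,\dots,t$ in turn, apply the induction hypothesis to the restrictions to
$H_i$ of the members of $\Q_{i-1}$. This gives a spanning tree $T_i$ of $H_i$ and
a sublist $\Q_i$ of $\Q_{i-1}$ whose restrictions to $H_i$ are $T_i$-rigid. Since
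$\sum_i k_i^3\le(k-1)^3$ and $k\le(d+1)^{k-1}$,
\[
 |\Q_t|\;\ge\;(d+1)^{-(k-1)-k^2-(k-1)^3}\,|\Q|\;\ge\;(d+1)^{-k^3}|\Q| .
\]
Form $T$ by joining $r$ to each $T_i$ with one edge of $H$.

To see that $\Q_t$ is $T$-rigid, let $\psi$ be a colored copy of $T$ in
$G[\Q_t]$. The subgraph of $G[\Q_t]$ induced by the colors in $V(H_i)$ is the
union of the restrictions of $\Q_t$ to $H_i$, and these are $T_i$-rigid. This
gives \eqref{eq:forced} for the edges of each $H_i$. Every other edge of $H$ has
the form $xr$. Since $T$ is connected, $\psi(r)$, $\psi(x)$ and all neighbors of
$\psi(x)$ in $G[\Q_t]$ lie in one component of $G[\Q_0]$. So \eqref{eq:unique}
gives \eqref{eq:forced} with $y=r$.
\end{proof}

%=====================================================================
\section{Completing the proof of Theorem~\ref{thm:single}}\label{sec:complete}

By Lemma~\ref{lem:rigid}, there are a spanning tree $T$ of $H$ and a $T$-rigid
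list of at least $4d\delta n$ edge-disjoint colored copies of $H$.

\paragraph{Pruning.}
While some vertex $v$ lies in at least one but fewer than $\delta\deg_G(v)$ of
the remaining copies, discard all copies containing $v$. Each vertex causes this
at most once, so at most $\delta\sum_v\deg_G(v)\le2d\delta n$ copies are
discarded. The remaining list is still $T$-rigid. Its union $U$ has two
properties.
\begin{enumerate}
\item[(a)] $U$ has at least $2\delta n$ vertices, because it belongs to $\CC$ and
has at least $2d\delta n$ edges.
\item[(b)] If $v\in V(U)$ has color $x$ and $xy\in E(H)$, then $v$ has at least
$\delta\deg_G(v)$ neighbors of color $y$ in $U$. Indeed, each remaining copy
containing $v$ supplies one, and these are distinct because the copies are
edge-disjoint.
\end{enumerate}

\paragraph{Following the tree.}
The search queries each vertex in at most one round. We may therefore draw $s$
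independent answers for every vertex in advance. The search reads the answers of
all vertices that can be reached from $v_0$ by following at most $s-1$ answers.
Label $k$ of the answers at $v$ as $a(v,y)$, $y\in V(H)$. Call $a(v,y)$
\emph{good} if it has color $y$ and is adjacent to $v$ in $U$. For $v$ and $y$ as
in (b), this has probability at least $\delta$.

By (a), $v_0\in V(U)$ with probability at least $2\delta$. Fix such a $v_0$, root
$T$ at $\chi(v_0)$, and set $\psi(\chi(v_0))=v_0$. We now inspect one answer for
each edge of $H$, and give up if it is not good.
\begin{enumerate}
\item Take the edges of $T$ from the root outwards. For an edge from a parent $x$
to a child $y$, inspect $a(\psi(x),y)$ and let $\psi(y)$ be this vertex. If all
these answers are good, then $\psi$ is a colored copy of $T$ in $U$.
\item For each other edge of $H$, name its ends $x,y$ as in \eqref{eq:forced} and
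inspect $a(\psi(x),y)$. If this answer is good, then it equals $\psi(y)$.
\end{enumerate}
No answer is inspected twice, since $a(v,y)$ can only serve the edge of $H$
between $\chi(v)$ and $y$. Which answer comes next depends only on $v_0$ and on
the answers already inspected. So each of them is good with conditional
probability at least $\delta$, and all $m$ are good with probability at least
$\delta^m$.

In that event every $\psi(x)$ is reached from $v_0$ by following at most
$k-1\le s-1$ answers. The search therefore reads all inspected answers, and
returns the edge $\psi(x)\psi(y)$ for every $xy\in E(H)$. The overall probability
is at least $2\delta^{m+1}$. \qed

%=====================================================================
\section{Extension to arbitrary families, and the characterization}
\label{sec:family}

The tester for a family $\HH$ of graphs with at most $s$ vertices is as follows.

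\begin{algo}
Run $\Search(G,s)$ independently $R$ times. Reject if the graph with vertex set
$V$ and all returned edges contains a member of $\HH$. Otherwise accept.
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
An $\HH$-free graph is never rejected. We may keep one member of $\HH$ of each
isomorphism type, so that $|\HH|$ is bounded in terms of $s$, and we may ignore
members with more than $n$ vertices. If an edgeless member remains, then no
$n$-vertex graph is $\HH$-free and the tester always rejects. So assume that
every member has an edge, and let $G\in\CC$ be $\eps$-far from $\HH$-free.

Take a maximal collection of edge-disjoint copies of members of $\HH$. Deleting
their edges makes $G$ $\HH$-free, so they have more than $\eps n$ edges in total.
Hence some $H\in\HH$ has at least $\eps n/(m|\HH|)$ edge-disjoint copies. Color
each vertex of $G$ independently by a uniformly random vertex of $H$. Each copy
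becomes a colored copy with probability at least $s^{-s}$. So we can fix a
coloring with at least $\beta n$ edge-disjoint colored copies of $H$, where
$\beta=\eps/(m|\HH|s^s)$.

Let $\delta$ be as in Theorem~\ref{thm:single}, and put
$R=\lceil\delta^{-m-1}\ln(3s)\rceil=O(\eps^{-m-1})$. For each component of $H$
that has an edge, apply Theorem~\ref{thm:single} to the restrictions of the
colored copies. The probability that no run finds a colored copy of this
component is at most $(1-\delta^{m+1})^R\le1/(3s)$. So with probability at least
$\frac23$, colored copies of all these components are found. They are
vertex-disjoint, because they use disjoint sets of colors. Since $|V(H)|\le n$,
the isolated vertices of $H$ can be placed on unused vertices of $V$. Hence the
tester rejects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Theorem~\ref{thm:necessary}. Conversely, let $\PP$ be
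semi-subgraph-free on $\CC$. Given $\eps$ and $n$, take the family $\HH$ of
Definition~\ref{def:semi} for $\eps/2$ and $n$, and run the tester of
Theorem~\ref{thm:family} with parameter $\eps/2$. Its number of queries is
bounded independently of $n$, because $s$ is. By (i), it accepts every
$G\in\CC\cap\PP$.

Let $G\in\CC$ be $\eps$-far from $\PP$. Deleting at most $\eps n/2$ edges from
$G$ leaves a graph in $\CC$ that is $\eps/2$-far from $\PP$, and by (ii) this
graph is not $\HH$-free. Edge insertions cannot destroy a subgraph. So $G$ is
$\eps/2$-far from $\HH$-free, and is rejected with probability at least
$\frac23$.
\end{proof}

%=====================================================================
\section{Extending the proof to bounded expansion}\label{sec:expansion}

A \emph{depth-$\rho$ minor} of $G$ is obtained by contracting disjoint connected
subgraphs of radius at most $\rho$ and then taking a subgraph. A class has
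\emph{bounded expansion} \cite{NO08} if for every $\rho$ there is a $d_\rho\ge1$
such that every nonempty depth-$\rho$ minor of a graph in the class has a vertex
of degree at most $d_\rho$.

Apart from subgraphs of $G$, we applied Fact~\ref{fact:sparse} only in
Lemma~\ref{lem:center}, to graphs obtained from $G$ by fewer than $s$ rounds of
contracting disjoint stars. One round turns a depth-$\rho$ minor into a
depth-$(3\rho+1)$ minor, so all these graphs are depth-$3^s$ minors of $G$.
With $d=d_{3^s}$, our proofs of Theorems \ref{thm:main} and \ref{thm:family}
therefore hold for every class of bounded expansion that is closed under taking
subgraphs. This recovers the testability of $H$-freeness on classes of bounded
expansion, proved in \cite{HKMPV26,AGLLR25}.

%=====================================================================
\section{Conclusions}

The structure of the input class enters the proof at a single point:
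Lemma~\ref{lem:center} lets a constant fraction of any collection of small
connected subgraphs agree on centers. This reduces the search for $H$ to the
search for one of its spanning trees, and the rest of the argument needs only a
linear bound on the number of edges in subgraphs of the input. We have not
optimized the bounds. It would be interesting to know whether $H$-freeness of
planar graphs can be tested with $O_H(\eps^{-C})$ random neighbor queries for a
constant $C$ independent of $H$.

%=====================================================================
\end{document}
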